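\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\VG}{VG}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator*{\hocolim}{hocolim}
\begin{document}

\title[Loops of Topes \& the VG Filtration]{Loops of Topes and the Varchenko-Gelfand Filtration}
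\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Moseley showed that, for a real hyperplane arrangement, the associated graded of the Varchenko-Gelfand filtration is the cohomology ring of a space with a circle action. We remove the realizability hypothesis. To every conditional oriented matroid we attach a finite complex with a circle action whose integral equivariant cohomology is the Rees algebra of the filtration. We also prove a converse: for an oriented matroid, the cohomology ring over any field of characteristic other than two determines the filtered ring over the integers. For real arrangements we lift Moseley's isomorphism to the level of cochains. It follows that the filtered ring of a central arrangement is a complete invariant of the rational homotopy type of Moseley's space.
\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}
Let $E$ be a finite set. For $X,Y\in\{+,0,-\}^E$, let $X\circ Y$ be obtained from $X$ by replacing each zero with the corresponding entry of $Y$. Say that $e$ \emph{separates} $X$ and $Y$ if $X_e=-Y_e\neq0$. A \emph{conditional oriented matroid}, or COM \cite{BCK}, is a set $\cL\subseteq\{+,0,-\}^E$ of \emph{covectors} such that, for all $X,Y\in\cL$,
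\begin{enumerate}
\item $X\circ(-Y)\in\cL$;
\item if $e$ separates $X$ and $Y$, then some $Z\in\cL$ has $Z_e=0$ and agrees with $X\circ Y$ at every element that does not separate $X$ and $Y$.
\end{enumerate}
A \emph{tope} is a covector with no zero entry. We always assume that the set $\cT$ of topes is nonempty. If $0\in\cL$, then $\cL$ is an \emph{oriented matroid}.
\end{defn}

Let $\VG(\cL)$ be the ring of functions $\cT\to\Z$. The Heaviside function $x_e$ is the indicator function of $\{\sigma\in\cT\mid\sigma_e=+\}$, and $P^j$ is the group of polynomials of degree at most $j$ in the $x_e$. This is the Varchenko-Gelfand filtration \cite{VG,GR,DPW}. Put
\[ \gr\VG(\cL)=\bigoplus_j P^j/P^{j-1},\qquad \Rees\VG(\cL)=\bigoplus_j u^jP^j\subseteq\VG(\cL)[u]. \]
When we compare these rings with cohomology,\footnote{Cohomology has coefficients in $\Z$ unless others are shown.} the $j$-th summand has degree $2j$.

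The basic example comes from an arrangement $\A$ of affine hyperplanes $\omega_e^{-1}(0)$ in a real vector space $V$, together with a nonempty convex open set $\K\subseteq V$. The sign vectors of the points of $\K$ form a COM $\cL(\A,\K)$, and COMs of this form are called \emph{realizable}. Writing $\overline\omega_e$ for the linear part of $\omega_e$, let
\[ M_3(\A,\K)=\{(x,z)\in\K\times V_\C\mid(\omega_e(x),\overline\omega_e(z))\neq(0,0)\text{ for all }e\}, \]
and let $M_3(\A)=M_3(\A,V)$. The circle $T$ acts by scaling $z$, and $H_T^*(pt)=\Z[u]$. The following is the main theorem of Moseley \cite{Mo} when $\K=V$ and the coefficients are rational. The general form is due to Dorpalen-Barry, Proudfoot and Wang.

\begin{prop}\label{known}\cite[Thm 1.1 and \S2]{DPW}
Let $\cL=\cL(\A,\K)$. Restriction to the fixed locus identifies $H_T^*(M_3(\A,\K))$ with $\Rees\VG(\cL)$, and setting $u=0$ identifies $H^*(M_3(\A,\K))$ with $\gr\VG(\cL)$.
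\end{prop}

Both papers treat the non-realizable case only algebraically, and Moseley asks for a complex to play the role of $M_3(\A)$ there. For oriented matroids, Coron and Lyskov \cite{CL} recently showed that a higher Salvetti complex has cohomology ring $\gr\VG(\cL)$. However, it is the circle action that produces the filtration, and a pseudohyperplane arrangement has no evident rotation. Substitutes have been found for the complexified complement: a discrete one in \cite{DF}, and one on the fundamental groupoid in \cite{CL}. We obtain an actual circle action, for every COM, from the following space.

\begin{defn}
The space $\Lambda(\cL)$ consists of the step functions $\gamma:\R/\Z\to\cT$ each of whose coordinates changes sign at most twice. Functions that agree off a finite set are identified, and $\Lambda(\cL)$ has the $L^1$ topology. The circle $T=\R/\Z$ acts by rotating the domain.
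\end{defn}

\begin{thm}\label{main}
Let $\cL$ be any COM.
\begin{itemize}
\item[(a)] The space $\Lambda(\cL)$ is a finite simply connected cell complex, and $T$ acts freely away from the fixed set $\cT$. Restriction to $\cT$ induces isomorphisms of graded rings
\[ H_T^*(\Lambda(\cL))\cong\Rees\VG(\cL),\qquad H^*(\Lambda(\cL))\cong\gr\VG(\cL). \]
\item[(b)] If a finite group $W$ acts on $\cL$ by signed permutations of $E$, these isomorphisms are $W$-equivariant. If $|W|$ is invertible in a commutative ring $R$, then $H^*(\Lambda(\cL);R)$ is isomorphic to the permutation module $R^\cT$.
\item[(c)] If $\cL=\cL(\A,\K)$, there is a $T$-equivariant map $M_3(\A,\K)\to\Lambda(\cL)$ that is a homotopy equivalence, both on the whole space and on the fixed locus.
\end{itemize}
\end{thm}

Passing to an associated graded ring usually loses information. Our second theorem says that for oriented matroids nothing is lost.

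\begin{thm}\label{converse}
Let $\cL$ and $\cL'$ be oriented matroids, and let $R$ be an integral domain of characteristic other than $2$. If $H^*(\Lambda(\cL);R)\cong H^*(\Lambda(\cL');R)$ as graded $R$-algebras, then $\VG(\cL)\cong\VG(\cL')$ as filtered rings over $\Z$.
\end{thm}

Yagi and Yoshinaga \cite{YY} conjectured that the graded ring of a central arrangement determines its oriented matroid, and proved this for arrangements that are generic in codimension two. Liu \cite{Li} disproved the conjecture by finding different oriented matroids with the same filtered ring. Theorem \ref{converse} identifies exactly what the graded ring does determine, with no genericity or realizability hypothesis.

Our third theorem lifts Proposition \ref{known} from cohomology to cochains.

\begin{thm}\label{formal}
Let $\cL=\cL(\A,\K)$. Then $M_3(\A,\K)$ and its Borel construction are formal over $\Q$. That is, $\gr\VG(\cL)\otimes\Q$ and $\Rees\VG(\cL)\otimes\Q$, with zero differential, are rational models of these spaces.
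\end{thm}

\begin{cor}\label{tfae}
For central real arrangements $\A$ and $\A'$, the following are equivalent.
\begin{enumerate}
\item Their filtered Varchenko-Gelfand rings over $\Z$ are isomorphic.
\item $H^*(M_3(\A))\cong H^*(M_3(\A'))$ as graded rings.
\item $H^*(M_3(\A);\F)\cong H^*(M_3(\A');\F)$ as graded algebras, for some field $\F$ of characteristic other than $2$.
\item $M_3(\A)$ and $M_3(\A')$ have the same rational homotopy type.
\end{enumerate}
\end{cor}

\begin{rem}
For the braid arrangement, formality of $M_3(\A)$ is a theorem of Kontsevich; see \cite{LV}. We prove that $\Lambda(\cL)$ is also formal for all oriented matroids of rank at most three. We have not been able to decide its formality for an arbitrary COM (Question \ref{open}).
\end{rem}

\section{Loops of Topes}

For $k\geq0$, let $\Lambda_k(\cL)$ be the simplicial set whose $p$-simplices are the sequences $(\sigma^0,\ldots,\sigma^p)$ of topes in which every coordinate changes sign at most $k$ times. Faces delete an entry and degeneracies repeat one. There are finitely many nondegenerate simplices, and $\Lambda_0(\cL)=\cT$.

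Send the point of $(\sigma^0,\ldots,\sigma^p)$ with barycentric coordinates $(t_0,\ldots,t_p)$ to the step function on $[0,1]$ that takes the values $\sigma^i$ on consecutive intervals of lengths $t_i$. A function changes sign an even number of times around a circle, so the bound of two changes means the same thing on $[0,1]$ as on $\R/\Z$. We obtain a continuous bijection from the realization of $\Lambda_2(\cL)$ to $\Lambda(\cL)$, which is a homeomorphism by compactness.

\begin{example}\label{sphere}
Let $\cL=\{+,0,-\}$. A nonconstant loop is determined by the length and the midpoint of the arc on which it is positive. Hence $\Lambda(\cL)$ is a $2$-sphere, rotated by $T$ about the constant loops $+$ and $-$. This sphere is the one-point compactification of a $T$-representation of weight one, with origin $+$. With the appropriate sign, its Thom class $\tilde\alpha\in H^2_T(S^2)$ restricts to $u$ at $+$, to $0$ at $-$, and to a generator of $H^2(S^2)$.
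\end{example}

\begin{rem}
For the braid arrangement, the $\Lambda_k(\cL)$ form Smith's filtration of the Barratt-Eccles operad \cite{Sm}. Our labelling of their simplices below is Berger's complete graph method \cite{Be}. Posets of weighted topes for oriented matroids are studied in \cite{CL}, where earlier work of Berger on higher complements is also described. Sequences of topes graded by their crossing numbers occur in magnitude homology as well \cite{Ko}.
\end{rem}

Order sign vectors coordinatewise, with $0<+$ and $0<-$, and identify a poset with its order complex. A COM is closed under composition, since $X\circ Y=X\circ(-(X\circ(-Y)))$. The only deep fact about COMs that we need is that they are contractible \cite[Prop 15]{BCK}; see also \cite[\S2]{DDP}. We use it in the following form.

\begin{lemma}\label{fibers}
Let $S\subseteq E$ and $s\in\{+,-\}^S$. The poset $\cL[s]=\{X\in\cL\mid X|_S=s\}$ is empty or contractible.
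\end{lemma}

\begin{proof}
No element of $S$ separates two members of $\cL[s]$, so $\cL[s]$ inherits both axioms from $\cL$.
\end{proof}

\begin{lemma}\label{labels}
Let $K$ be a finite poset and $Y$ a simplicial set. Suppose that each simplex $y$ has a label $\lambda(y)\in K$, and that labels weakly decrease under faces and degeneracies. Let $Y_\kappa$ consist of the simplices with label at most $\kappa$. If every $Y_\kappa$ is contractible, then the maps $Y\leftarrow\hocolim_{K}Y_\kappa\to K$ are homotopy equivalences.
\end{lemma}

\begin{proof}
The second map is an equivalence by homotopy invariance of homotopy colimits. View the homotopy colimit as a bisimplicial set. In degree $p$ in the direction of $Y$, it is the disjoint union over $y\in Y_p$ of the nerves of the posets $K_{\geq\lambda(y)}$. These posets are cones, so the first map is an equivalence as well.
\end{proof}

Let $\Pi_k(\cL)$ be the subposet of $\cL^{k+1}$ consisting of the tuples $(X^0,\ldots,X^k)$ for which $X^0\circ\cdots\circ X^k$ is a tope.

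\begin{prop}\label{model}
There is a zigzag of homotopy equivalences between $\Lambda_k(\cL)$ and $\Pi_k(\cL)$, compatible with the coordinate projections $\cL\to\{+,0,-\}$.
\end{prop}

\begin{proof}
Let $K=\{0,\ldots,k\}^E\times\cT$. Put $(\nu,\tau)\leq(\mu,\sigma)$ if, for every $e$, either $\nu_e<\mu_e$ or $(\nu_e,\tau_e)=(\mu_e,\sigma_e)$. We apply Lemma \ref{labels} to both spaces, using labels that commute with coordinate projections. Fix $\kappa=(\mu,\sigma)\in K$.

Label $(\sigma^0,\ldots,\sigma^p)$ by $(\nu,\sigma^0)$, where $\nu_e$ is the number of sign changes in coordinate $e$. Deleting an entry cannot increase $\nu_e$, and it decreases $\nu_e$ if it alters the initial sign. So labels weakly decrease under faces. Now place $\sigma$ in front of a sequence with label $(\nu,\tau)\leq\kappa$. If $\tau_e=\sigma_e$, the label is unchanged at $e$. Otherwise $\nu_e<\mu_e$, and the label at $e$ becomes $(\nu_e+1,\sigma_e)$. The new label is therefore still at most $\kappa$. This operation contracts $\Lambda_k(\cL)_\kappa$ to the vertex $\sigma$.

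Label $(X^0,\ldots,X^k)\in\Pi_k(\cL)$ by $(\nu,X^0\circ\cdots\circ X^k)$, where $\nu_e$ is the least $i$ with $X^i_e\neq0$. This labelling reverses order, and we give a chain the label of its least element. For $-1\leq j\leq k$, let $Q_j\subseteq\cL^{j+1}$ be the poset of tuples such that, for each $e$ with $\mu_e\leq j$,
\[ X_e^i=0\text{ for all }i<\mu_e\quad\Longrightarrow\quad X_e^{\mu_e}=\sigma_e. \]
Then $Q_{-1}$ is a point and $Q_k=\Pi_k(\cL)_\kappa$. Consider the projection $\pi:Q_j\to Q_{j-1}$. Its fiber over $q$ is $\cL[\sigma|_{S(q)}]$, where $S(q)$ is the set of $e$ with $\mu_e=j$ at which all members of $q$ vanish. This fiber contains $\sigma$, so it is contractible by Lemma \ref{fibers}. If $q'\leq q$, then $S(q')\supseteq S(q)$. Hence the increasing map $(q',X)\mapsto(q,X)$ deformation retracts the preimage of $\{q'\mid q'\leq q\}$ onto the fiber over $q$. By Quillen's fiber lemma \cite[Prop 1.6]{Qu}, $\pi$ is a homotopy equivalence. Thus $Q_k$ is contractible.
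\end{proof}

\section{Equivariant Formality}

In this section we find a basis of $H^*(\Lambda_k(\cL))$ consisting of monomials in classes pulled back from the coordinates. It will be important that the same monomials work for every $k$, including $k=0$. The argument is a relative form of the deletion-contraction inductions in \cite{Mo,DPW,CL}.

Let $D=\{+,0,-\}^{k+1}$. The pair $(D,D\setminus0)$ is a cube of dimension $k+1$ and its boundary, and $D\setminus0=\Pi_k(\{+,0,-\})$. Let $\alpha$ be a generator of $H^k(D\setminus0)$ if $k>0$, and the indicator function of $+$ if $k=0$. Its coboundary $\theta$ generates $H^*(D,D\setminus0)$.

Each $e\in E$ gives a map $\cL^{k+1}\to D$. Let $U_e$, $\alpha_e$ and $\theta_e$ be the pullbacks of $D\setminus0$, $\alpha$ and $\theta$. A set used as a subscript on a class or a function denotes a product over that set. For disjoint $A,B\subseteq E$, put
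\[ U^A=\bigcap_{e\in A}U_e,\qquad U_B=\bigcup_{e\in B}U_e,\qquad H(A,B)=H^*(U^A,U^A\cap U_B), \]
where $U^\varnothing=\cL^{k+1}$. Note that $H(E,\varnothing)=H^*(\Pi_k(\cL))$, and that $\alpha_S\theta_B\in H(A,B)$ for $S\subseteq A$.

All of these sets are upper sets, so taking order complexes commutes with their unions and intersections. For $e\notin A\cup B$, the triple $U^A\supseteq U^A\cap U_{B\cup e}\supseteq U^A\cap U_B$ and excision give an exact sequence
\begin{equation}\label{les}
\cdots\to H(A,B\cup e)\xrightarrow{\,i\,}H(A,B)\xrightarrow{\,r\,}H(A\cup e,B)\xrightarrow{\,\delta\,}H(A,B\cup e)\to\cdots.
\end{equation}
For $S\subseteq A$ we have
\begin{equation}\label{maps}
i(\alpha_S\theta_{B\cup e})=0,\qquad r(\alpha_S\theta_B)=\alpha_S\theta_B,\qquad\delta(\alpha_{S\cup e}\theta_B)=\pm\alpha_S\theta_{B\cup e}.
\end{equation}
Indeed, when $\cL=\{+,0,-\}^E$, the sequence \eqref{les} is the sequence of the pair $(D,D\setminus0)$ tensored with the cohomology of the other factors. The general case follows by restricting to $\cL$.

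Call $B$ \emph{free} if the restriction map $\cL\to\{+,0,-\}^B$ is surjective.

\begin{lemma}\label{three}
If $B$ is free and $e\notin B$, then one of the following holds.
\begin{enumerate}
\item Every covector that vanishes on $B$ vanishes at $e$.
\item No covector vanishes on $B\cup e$.
\item $B\cup e$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) and (2) fail, choose covectors $Y$ and $Z$ that vanish on $B$, with $Y_e\neq0$ and $Z_e=0$. For any $X\in\cL$, the covectors $Z\circ Y\circ X$ and $Z\circ(-Y)\circ X$ agree with $X$ on $B$ and have opposite nonzero signs at $e$. The second axiom supplies a covector that agrees with $X$ on $B$ and vanishes at $e$. This gives (3).
\end{proof}

\begin{prop}\label{basis}
If $B$ is free, there is a family $\cN(A,B)$ of subsets of $A$, independent of $k$, such that $\{\alpha_S\theta_B\mid S\in\cN(A,B)\}$ is a $\Z$-basis of $H(A,B)$.
\end{prop}

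\begin{proof}
We induct on $|A|$, beginning with $A=\varnothing$. Let $\rho:\cL\to\{+,0,-\}^B$ be restriction. Its source and target are contractible. For $s\neq0$, the preimage of $\{s'\mid s'\geq s\}$ is nonempty because $B$ is free, so it is contractible by Lemma \ref{fibers}. By the fiber lemma, $\rho$ is also an equivalence from $\cL\setminus\rho^{-1}(0)$ to $\{+,0,-\}^B\setminus0$. The $(k+1)$-st power of this equivalence of pairs is the map
\[ (\cL^{k+1},U_B)\to\prod_{e\in B}(D,D\setminus0). \]
By the K\"unneth theorem, $H(\varnothing,B)$ is freely generated by $\theta_B$.

To pass from $A$ to $A\cup e$, we use the cases of Lemma \ref{three}, which do not involve $k$. In case (1) we have $U_e\subseteq U_B$. Thus $H(A\cup e,B)=0$, and we take the empty family. In case (2) we have $U_{B\cup e}=\cL^{k+1}$. Thus $H(A,B\cup e)=0$, the map $r$ is an isomorphism, and we take the family $\cN(A,B)$. In case (3) the inductive hypothesis applies to both $H(A,B)$ and $H(A,B\cup e)$. By \eqref{maps} the map $i$ is zero, so \eqref{les} is short exact, and we take
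\[ \cN(A\cup e,B)=\cN(A,B)\cup\{S\cup e\mid S\in\cN(A,B\cup e)\}.\qedhere \]
\end{proof}

Put $\cN=\cN(E,\varnothing)$. Taking $k=0$ and $k=2$, and applying Proposition \ref{model}, gives the following.

\begin{cor}\label{twobases}
The functions $x_S$ with $S\in\cN$ form a basis of $\VG(\cL)$. If $\alpha_e\in H^2(\Lambda(\cL))$ is pulled back from a generator of $H^2(S^2)$ along the coordinate $e$, then the classes $\alpha_S$ with $S\in\cN$ form a basis of $H^*(\Lambda(\cL))$.
\end{cor}

\section{Main Results}

We can now compute the equivariant cohomology.

\begin{proof}[Proof of Theorem \ref{main}(a)]
A sequence of at most three topes has at most two sign changes in each coordinate. So $\Lambda_2(\cL)$ has the same $2$-skeleton as the contractible simplicial set of all sequences of topes, and it is simply connected. A nonconstant loop has a nonconstant coordinate, and its stabilizer is trivial by Example \ref{sphere}.

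Let $\tilde\alpha_e\in H_T^2(\Lambda(\cL))$ be the pullback of $\tilde\alpha$ along the coordinate $e$. By Corollary \ref{twobases} and the Leray-Hirsch theorem, the classes $\tilde\alpha_S$ with $S\in\cN$ form a $\Z[u]$-basis of $H_T^*(\Lambda(\cL))$, and $H^*(\Lambda(\cL))$ is the quotient of this ring by $u$. The restriction map
\[ H_T^*(\Lambda(\cL))\to H_T^*(\cT)=\VG(\cL)[u] \]
sends $\tilde\alpha_S$ to $u^{|S|}x_S$. The functions $x_S$ with $S\in\cN$ are linearly independent, so this map is injective. Its image is the subring generated by $u$ and the elements $ux_e$, which is $\Rees\VG(\cL)$. Setting $u=0$ gives the second isomorphism.
\end{proof}

The proof also shows that each group $P^j/P^{j-1}$ is free, so the filtration commutes with change of coefficients.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Fix a Euclidean norm on $V$, and let $c(x)>0$ be the minimum of $1$ and the distance from $x\in\K$ to $V\setminus\K$. To $(x,z)\in M_3(\A,\K)$ attach the ellipse
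\[ t\mapsto x+\frac{c(x)}{1+|z|}\operatorname{Re}(e^{2\pi it}z), \]
which lies in $\K$. On this ellipse, $\omega_e$ is a nonzero function of the form $a+\operatorname{Re}(be^{2\pi it})$, so it vanishes at most twice. Taking signs gives a point $\Phi(x,z)\in\Lambda(\cL)$. The map $\Phi$ is equivariant, and it is continuous by dominated convergence.

On fixed loci, $\Phi$ collapses each chamber to its tope. By Proposition \ref{known} and part (a), it therefore induces an isomorphism on equivariant cohomology, and hence on ordinary cohomology. The space $M_3(\A,\K)$ is the complement of finitely many affine subspaces of codimension three in a convex open set, so it is simply connected. Whitehead's theorem finishes the proof.
\end{proof}

\begin{example}
The non-Pappus arrangement of nine pseudolines has eight triple points and twelve double points, and its oriented matroid $\cL$ is not realizable. The circle acts on $\Lambda(\cL)$ with $58$ fixed points, and the Poincar\'e polynomial of $\Lambda(\cL)$ is $1+9t^2+28t^4+20t^6$.
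\end{example}

\begin{rem}
The definition of $\Lambda$ makes sense for any subset of $\{+,-\}^E$, but the theorem does not extend that far. Take the three vectors $\sigma^1,\sigma^2,\sigma^3\in\{+,-\}^3$ with a single $+$. The nondegenerate simplices of top dimension are the six sequences $(\sigma^i,\sigma^j,\sigma^l,\sigma^i)$ with $i,j,l$ distinct. Their sum is a cycle, so $H_3\neq0$.
\end{rem}

\section{Oriented Matroids}

We now prove Theorem \ref{converse}. Deleting parallel elements does not change the filtered ring, so we assume that our oriented matroids are simple. Let $\F$ be the fraction field of $R$. We extend scalars to $\F$, and write $P^j_\F\subseteq\F^\cT$ for the filtration and $G$ for its associated graded algebra. In this section $P^j_\F/P^{j-1}_\F$ has degree $j$.

The functions $y_e=2x_e-1$ take the values $\pm1$. Call a function on $\cT$ even or odd according to its behavior under $\sigma\mapsto-\sigma$. This involution acts on $G_j$ by $(-1)^j$, so a function in $P^j_\F$ whose parity is opposite to that of $j$ lies in $P^{j-1}_\F$. We write $\bar y_e\in G_1$ for the class of $y_e$.

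\begin{prop}\label{cordovil}\cite{Co,Mo,DPW}
The algebra $G$ is generated by the $\bar y_e$, subject to the relations $\bar y_e^2=0$ and
\[ \sum_{e\in C}\varepsilon_e\bar y_{C\setminus e}=0 \]
for each signed circuit with support $C$ and signs $\varepsilon_e$. For any linear order on $E$, the monomials $\bar y_S$ such that $S$ contains no broken circuit form a basis of $G$.
\end{prop}

Here a broken circuit is a circuit with its least element removed. The relations are homogeneous for the grading that assigns to $\bar y_S$ the flat spanned by $S$. Hence $G=\bigoplus_FG_F$, where $F$ runs over flats and $G_F$ lies in degree $\operatorname{rk}F$. If $S$ is independent, then $\bar y_S\neq0$, as one sees by placing $S$ first in the order.

\begin{lemma}\label{ann}
The subspace $J_e=\bigoplus_{F\ni e}G_F$ is both the ideal generated by $\bar y_e$ and the annihilator of $\bar y_e$.
\end{lemma}

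\begin{proof}
Place $e$ first in the order. A set with no broken circuit then spans $e$ only if it contains $e$. So $J_e$ is spanned by the basis monomials that involve $\bar y_e$. Multiplication by $\bar y_e$ kills these monomials, and it carries the remaining basis monomials bijectively onto them.
\end{proof}

Let $\varphi:G\to G'$ be an isomorphism of graded algebras, where primes refer to $\cL'$. We use $\varphi$ to identify $G'$ with $G$. Let $f_e\in P'^{\,1}_\F$ be the unique odd function on $\cT'$ whose class is $\varphi(\bar y_e)$. Since $\bar y_e^2=0$, the even function $f_e^2$ lies in $P'^{\,1}_\F$. It is therefore a constant $a_e$, which is a nonzero square in $\F$. This link between square-zero classes and two-valued functions appears in \cite{YY}.

Given a signed circuit $(C,\varepsilon)$ with $m=|C|\geq3$, put
\[ g_e=\varepsilon_ef_e,\qquad p=\sum_{e\in C}g_{C\setminus e}. \]
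The circuit relation says that $p\in P'^{\,m-2}_\F$. Since $p$ has the parity of $m-1$, we in fact have $p\in P'^{\,m-3}_\F$.

\begin{lemma}\label{constant}
If $d$ and $e$ lie in a common circuit, then $a_d=a_e$.
\end{lemma}

\begin{proof}
Let $d\neq e$ lie in $C$. Expanding the product gives
\[ (g_d-g_e)\,p=a_d\sum_{c\in C\setminus d}g_{C\setminus\{c,d\}}-a_e\sum_{c\in C\setminus e}g_{C\setminus\{c,e\}}. \]
Both sides lie in $P'^{\,m-2}_\F$, and we take their classes in $G_{m-2}$ modulo $J_d+J_e$. The left side becomes zero, and the right side becomes $\pm(a_d-a_e)\bar y_{C\setminus\{d,e\}}$. The set $C\setminus\{d,e\}$ is independent and spans neither $d$ nor $e$. Its monomial is therefore nonzero modulo $J_d+J_e$.
\end{proof}

Choose square roots of the $a_e$ that are constant on each connected component of the matroid. Dividing the $\bar y_e$ by these square roots defines an automorphism of $G$. After composing $\varphi$ with it, we may assume that every $f_e$ takes the values $\pm1$.

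\begin{lemma}\label{avoid}
There is no tope of $\cL'$ at which the functions $g_e$, for $e\in C$, all take the same value.
\end{lemma}

\begin{proof}
Consider the function
\[ \psi=\prod_{e\in C}(g_e+1)-\prod_{e\in C}(g_e-1). \]
It is nonzero exactly at the topes in question, so $(g_d-g_e)\psi=0$ for all $d,e\in C$. It equals $2p$ plus monomials of degree at most $m-3$, so it lies in $P'^{\,m-3}_\F$.

Suppose that $\psi\neq0$. Let $j\leq m-3$ be minimal with $\psi\in P'^{\,j}_\F$, and let $q\in G_j$ be the class of $\psi$, which is nonzero. The product $\varepsilon_e\bar y_eq\in G_{j+1}$ does not depend on $e\in C$, so it lies in
\[ \bigcap_{e\in C}J_e=\bigoplus_{F\supseteq C}G_F. \]
This space vanishes in degrees below $\operatorname{rk}C=m-1$. Hence $\bar y_eq=0$ for every $e\in C$. By Lemma \ref{ann}, $q$ lies in the same intersection, so $q=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
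Define $\beta:\cT'\to\{+,-\}^E$ by $\beta(\sigma)_e=f_e(\sigma)$. By Lemma \ref{avoid}, $\beta(\sigma)$ is orthogonal to every signed circuit of $\cL$, so it is a tope of $\cL$ \cite[\S3.7]{BLSWZ}. The classes of the $f_e$ generate $G'$. Hence the $f_e$ generate $\F^{\cT'}$, and $\beta$ is injective. Since $|\cT|=\dim G=|\cT'|$, the map $\beta:\cT'\to\cT$ is a bijection. It pulls $y_e$ back to $f_e$, so it identifies $P^1_\F$ with $P'^{\,1}_\F$.

To pass to $\Z$, we show that any $h:\cT\to\{0,1\}$ whose image in $\F^\cT$ lies in $P^1_\F$ belongs to $P^1$. Write this image as $c+\sum c_ex_e$. Join two topes by an edge if they differ in exactly one coordinate. Because $\cL$ is simple, this graph is connected, and every coordinate changes along some edge \cite[\S4.2]{BLSWZ}. So $c_e$ is the image of an integer $n_e\in\{-1,0,1\}$. These three integers are distinct in $\F$. It follows that $h$ and $\sum n_ex_e$ change by the same integer along every edge, and so they differ by a constant.

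Applying this to the pullbacks of Heaviside functions under $\beta$ and $\beta^{-1}$ shows that $\beta$ identifies $P^1$ with $P'^{\,1}$. It therefore identifies $P^j$ with $P'^{\,j}$ for all $j$.
\end{proof}

\begin{rem}
We have proved more than was stated. Every graded isomorphism over $\F$ is induced by an isomorphism of filtered rings over $\Z$, after rescaling by one constant on each connected component.
\end{rem}

\begin{rem}
Neither hypothesis of Theorem \ref{converse} can be dropped. In characteristic $2$ the graded ring depends only on the underlying matroid, while the filtered ring over $\Z$ does not \cite{YY}.

The theorem also fails for affine arrangements. Any five generic lines in $\R^2$ have graded ring $\Z[e_1,\ldots,e_5]/\langle e_i^2,e_ie_je_l\rangle$. Since any two of the lines cross, the only nonconstant idempotents in $P^1$ are the $x_e$ and the $1-x_e$. The filtered ring therefore determines which chambers are adjacent. Now five generic lines in $\R P^2$ cut out exactly one pentagon. If the line at infinity misses the pentagon, some chamber has five walls. If it crosses two nonadjacent sides of the pentagon, none does.
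\end{rem}

\section{Rational Homotopy}

We prove Theorem \ref{formal} by covering $M=M_3(\A,\K)$ with sets that are homotopy equivalent to complements of complex arrangements. The cover is modelled on the non-Hausdorff spaces of Proudfoot \cite{Pr} and Petersen and Tosteson \cite{PT}. We then apply the principle that purity implies formality; compare \cite{Du,CH}.

For $\sigma\in\cT$, let
\[ O_\sigma=\{(x,z)\in\K\times V_\C\mid\text{for each }e,\ \sigma_e\omega_e(x)>0\text{ or }\overline\omega_e(z)\neq0\}. \]
These are $T$-invariant open subsets of $M$. They cover $M$, because every $x\in\K$ lies in the closure of a chamber. For a nonempty set $\Sigma\subseteq\cT$, let $O_\Sigma=\bigcap_{\sigma\in\Sigma}O_\sigma$, and let $E_\Sigma$ be the set of elements that separate two members of $\Sigma$.

\begin{lemma}\label{cover}
Projection to $z$ is a homotopy equivalence from $O_\Sigma$ to
\[ \{z\in V_\C\mid\overline\omega_e(z)\neq0\text{ for all }e\in E_\Sigma\}. \]
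\end{lemma}

\begin{proof}
For $e\in E_\Sigma$, the conditions defining $O_\Sigma$ say exactly that $\overline\omega_e(z)\neq0$. For fixed $z$, the other conditions cut out a convex set of points $x$. This set contains the chamber of any $\sigma\in\Sigma$. We may therefore move $x$ along a straight line to a chosen point of that chamber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
The space $M$ and its Borel construction are simply connected and of finite type, so it suffices to prove formality over $\C$ \cite[Thm 12.1]{Su}. We begin with the Borel construction. For a $T$-manifold $O$, let
\[ \Omega_T(O)=(\Omega(O;\C)^T[u],\,d-u\iota) \]
be the Cartan model, where $\iota$ is contraction with the generating vector field.

Let $R_\Sigma$ be the algebra of forms on $O_\Sigma$ generated by the forms $\eta_e=\frac1{2\pi i}d\log\overline\omega_e(z)$ with $e\in E_\Sigma$. By Lemma \ref{cover} and Brieskorn's theorem \cite{Br}, $R_\Sigma$ maps isomorphically to $H^*(O_\Sigma;\C)$. The $\eta_e$ are closed and invariant, and $\iota\eta_e=1$. So $R_\Sigma[u]$ is a differential subalgebra of $\Omega_T(O_\Sigma)$. Filtering by powers of $u$ shows that the inclusion is a quasi-isomorphism. These inclusions commute with restriction from $O_\Sigma$ to $O_{\Sigma'}$ for $\Sigma\subseteq\Sigma'$.

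Let $\Delta$ be the simplex with vertex set $\cT$, and let $\Delta_\Sigma$ be its faces. Let $B$ be the commutative differential graded algebra of families
\[ b_\Sigma\in A_{PL}(\Delta_\Sigma)\otimes R_\Sigma[u] \]
such that, for $\Sigma\subseteq\Sigma'$, the restriction of $b_{\Sigma'}$ to $\Delta_\Sigma$ equals the image of $b_\Sigma$. This is the Thom-Whitney totalization. Integration over faces is a natural quasi-isomorphism from it to the total \v Cech complex \cite[\S\S2--3]{NA}. Define $B'$ in the same way, using $\Omega_T(O_\Sigma)$. By the previous paragraph and the Mayer-Vietoris theorem, the maps $B\to B'\leftarrow\Omega_T(M)$ are quasi-isomorphisms of algebras.

Give $u$ and the $\eta_e$ weight one, and give forms on simplices weight zero. The product and the differential respect this grading $B=\bigoplus_wB_w$. We claim that $H^2(B)$ has pure weight one, and we check this in the \v Cech complex. The part of weight zero is the simplicial cochain complex of $\Delta$, which has no $H^2$. An element of $R_\Sigma[u]$ of weight $w$ has degree at least $w$. So a cochain of total degree two and weight $w\geq2$ must be supported on the sets with $|\Sigma|=1$. For these sets $R_\Sigma[u]=\C[u]$, where weight $w$ occurs only in degree $2w$. This proves the claim.

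By Proposition \ref{known}, $H^*(B)$ is generated in degree two. Hence the cohomology of $B_w$ is concentrated in degree $2w$. Let $B''\subseteq B$ be the sum over $w$ of the elements of $B_w$ of degree less than $2w$ and the cocycles of $B_w$ of degree $2w$. This is a differential subalgebra, and the elements of the first kind span an ideal in it. The maps
\[ B\leftarrow B''\to H^*(B) \]
are therefore quasi-isomorphisms of algebras. The same argument, with $u$ omitted and de Rham complexes in place of Cartan models, shows that $M$ is formal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tfae}]
Proposition \ref{known} gives $(1)\Rightarrow(2)\Rightarrow(3)$, and Theorem \ref{converse} gives $(3)\Rightarrow(1)$. Theorem \ref{formal} gives $(2)\Rightarrow(4)$, and $(4)\Rightarrow(3)$ is clear.
\end{proof}

Logarithmic forms are not available without a realization. In low rank, a symmetry can take their place.

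\begin{prop}
If $\cL$ is a COM with $P^3=\VG(\cL)$, then $\Lambda(\cL)$ is formal over $\Q$. This applies to all oriented matroids of rank at most three.
\end{prop}

\begin{proof}
Reversal of loops has degree $-1$ on the sphere of Example \ref{sphere}, so it acts on $H^{2j}(\Lambda(\cL);\Q)$ by $(-1)^j$. Transfer the commutative algebra structure on polynomial forms to a unital minimal $C_\infty$-structure on cohomology, using a contraction that commutes with this involution. The operation $m_n$ has degree $2-n$ and is equivariant, so it vanishes unless $n\equiv2\pmod4$. For $n\geq6$ it vanishes when an argument is $1$. On arguments of positive degree it takes values in degrees at least $n+2\geq8$, where the cohomology is zero. Only $m_2$ remains, which implies formality \cite{Ka}.
\end{proof}

\begin{question}\label{open}
Is $\Lambda(\cL)$ formal for every COM? Among oriented matroids, the first undecided case is that of the non-realizable ones of rank four.
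\end{question}

\section{Finite Group Actions}

It remains to prove part (b) of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}(b)]
The group $W$ acts on $\Lambda(\cL)$ through the values of a loop, while $T$ acts through its domain. The two actions commute, so restriction to the fixed set is $W$-equivariant. Hence $H^{2j}(\Lambda(\cL))\cong P^j/P^{j-1}$ as $\Z W$-modules. These groups are free, so each sequence
\[ 0\to P^{j-1}\otimes R\to P^j\otimes R\to H^{2j}(\Lambda(\cL);R)\to0 \]
is split exact over $R$. Averaging a splitting over $W$ makes it equivariant.
\end{proof}

\begin{example}
The hypothesis on $|W|$ is needed. Let $W=\Z/2$ act on $\cL=\{+,0,-\}$ by negation. Then $\Lambda(\cL)=S^2$, and $W$ acts trivially on $H^*(S^2;\F_2)$. On the other hand, $\F_2^\cT$ is the regular representation.
\end{example}

\begin{thebibliography}{BLSWZ}
\bibitem[BCK]{BCK} H.-J. Bandelt, V. Chepoi and K. Knauer, \emph{COMs: complexes of oriented matroids}, J. Combin. Theory Ser. A 156 (2018), 195--237.
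\bibitem[Be]{Be} C. Berger, \emph{Combinatorial models for real configuration spaces and $E_n$-operads}, Contemp. Math. 202 (1997), 37--52.
\bibitem[BLSWZ]{BLSWZ} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. Ziegler, \emph{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.
\bibitem[Br]{Br} E. Brieskorn, \emph{Sur les groupes de tresses}, Lecture Notes in Math. 317 (1973), 21--44.
\bibitem[CH]{CH} J. Cirici and G. Horel, \emph{Mixed Hodge structures and formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem[Co]{Co} R. Cordovil, \emph{A commutative algebra for oriented matroids}, Discrete Comput. Geom. 27 (2002), 73--84.
\bibitem[CL]{CL} B. Coron and D. Lyskov, \emph{Presheaf structures governed by oriented matroids and pseudohyperplane arrangements}, arXiv:2610.31837.
\bibitem[DF]{DF} E. Delucchi and M. Falk, \emph{An equivariant discrete model for complexified arrangement complements}, arXiv:1305.0134.
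\bibitem[DDP]{DDP} G. Dorpalen-Barry, D. Dugger and N. Proudfoot, \emph{Salvetti complexes for conditional oriented matroids}, arXiv:2507.06365.
\bibitem[DPW]{DPW} G. Dorpalen-Barry, N. Proudfoot and J. Wang, \emph{Equivariant cohomology and conditional oriented matroids}, arXiv:2208.04855.
\bibitem[Du]{Du} C. Dupont, \emph{Purity, formality, and arrangement complements}, arXiv:1505.00717.
\bibitem[GR]{GR} I. Gelfand and G. Rybnikov, \emph{Algebraic and topological invariants of oriented matroids}, Dokl. Akad. Nauk SSSR 307 (1989).
\bibitem[Ka]{Ka} T. Kadeishvili, \emph{Cohomology $C_\infty$-algebra and rational homotopy type}, Banach Center Publ. 85 (2009), 225--240.
\bibitem[Ko]{Ko} J. Koizumi, \emph{Magnitude and motivic zeta functions of matroids}, arXiv:2609.07977.
\bibitem[LV]{LV} P. Lambrechts and I. Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014).
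\bibitem[Li]{Li} Y. Liu, \emph{Cremona invariance of filtered Varchenko--Gelfand algebras}, arXiv:2607.15787.
\bibitem[Mo]{Mo} D. Moseley, \emph{Equivariant cohomology and the Varchenko-Gelfand filtration}, J. Algebra 472 (2017), 95--114.
\bibitem[NA]{NA} V. Navarro Aznar, \emph{Sur la th\'eorie de Hodge-Deligne}, Invent. Math. 90 (1987), 11--76.
\bibitem[PT]{PT} D. Petersen and P. Tosteson, \emph{Factorization statistics and bug-eyed configuration spaces}, Geom. Topol. 25 (2021), 3691--3723.
\bibitem[Pr]{Pr} N. Proudfoot, \emph{A non-Hausdorff model for the complement of a complexified hyperplane arrangement}, Proc. Amer. Math. Soc. 135 (2007), 3989--3994.
\bibitem[Qu]{Qu} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.
\bibitem[Sm]{Sm} J. H. Smith, \emph{Simplicial group models for $\Omega^nS^n(X)$}, Israel J. Math. 66 (1989), 330--350.
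\bibitem[Su]{Su} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.
\bibitem[VG]{VG} A. Varchenko and I. Gelfand, \emph{Heaviside functions of a configuration of hyperplanes}, Funktsional. Anal. i Prilozhen. 21 (1987), no. 4, 1--18.
\bibitem[YY]{YY} Y. Yagi and M. Yoshinaga, \emph{Reconstruction of oriented matroids from Varchenko-Gelfand algebras}, Int. Math. Res. Not. (2026), rnag109; arXiv:2509.19905.
\end{thebibliography}

\end{document}
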